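# Exact long-range interaction of two Rydberg atoms near a nanofibre of arbitrary cross-section

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine analytically the nonretarded interaction of two Rydberg atoms far apart along a dielectric waveguide of arbitrary cross-section. We prove a complete large-distance expansion of the Green's function. To all multipole orders, the atoms interact as in free space through dressed dipoles fixed by a two-dimensional electrostatic problem. For a circular nanofibre this gives the three long-distance limits left open by Stourm *et al.*, with the full dependence on the atomic positions. The enhancement for S states lies between 2/3 and 10/3, a bound that a pair of fibres can exceed. For P states we obtain a criterion for a potential well and locate non-blockading configurations. The fibre also changes the decay of the quadrupole–quadrupole interaction from $\Delta z^{-5}$ to $\Delta z^{-3}$.

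## 1. Introduction

Rydberg blockade provides strong interactions between atomic qubits [1], and optical nanofibres can connect such qubits through guided light. Rydberg atoms have been excited next to a nanofibre [2], and their level shifts have been computed [3]. The design of a device also requires the interaction of two atoms several micrometres apart, that is, at many fibre radii. In free space this interaction is $U^{(0)}_{AB}=-C_6^{(0)}/r_{AB}^6$.

Stourm *et al.* [4] computed numerically the potential $U_{AB}$ near a circular silica fibre. They found an enhancement for S states and, for P states, a potential well and a modified anisotropy. Their integration could not reach large axial separations $\Delta z$, and they left three questions open:

- *i*) Does $U_{AB}/U^{(0)}_{AB}$ have a nonzero limit, in particular in their single-channel $\pi$–$\pi$ model?
- *ii*) What law governs its dependence on the azimuthal separation $\Delta\phi$?
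- *iii*) Do their anisotropy coefficients $\eta_1,\eta_2$ have limits?

Related work treats atom pairs near conducting surfaces [5, 6, 7], including the single-atom surface interaction [7]. Dipolar couplings near a cylinder have been evaluated numerically [8, 9], and long-distance approximations exist for a donor inside a wire [10]. To our knowledge, these questions have remained unanswered.

Several of our ingredients are known. Klimov and Ducloy [11] obtained the local-field factors of a circular fibre for the emission of one atom. Dressing a Green's function with correctors is a standard idea of homogenisation, for periodic media [12] and localised defects [13]. Expansions in powers and logarithms are familiar from two-dimensional low-energy scattering [14]. What is new here is the two-atom law for an infinite waveguide, with its corrections, its multipolar form and its consequences.

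Section 2 specifies the model and Sec. 3 proves the general results. Sections 4 and 5 treat S and P states. Section 6 deals with an arbitrary quantisation axis, and Sec. 7 concludes.

## 2. Presentation of the system, hypotheses and basic equations

We write $\mathbf r=(\mathbf x,z)$, with $\mathbf x\in\mathbb R^2$ of polar coordinates $(\rho,\phi)$. The static permittivity $\epsilon(\mathbf x)$ is real, measurable, bounded, and at least $\epsilon_{\min}>0$. The susceptibility $\chi=\epsilon-1$ vanishes outside a compact cross-section $S$, which need not be connected. We set $\Sigma=\int\chi\,d^2x$. The length $a$ is arbitrary, and is the radius when the fibre is circular. Atoms $A$ and $B$ lie in vacuum at fixed transverse positions $\mathbf x_A,\mathbf x_B$, with $\Delta z=z_B-z_A>0$.

As in [4], retardation is neglected. Large distance thus means $\Delta z$ much larger than all transverse dimensions, but smaller than the wavelengths of the Rydberg transitions, which are typically millimetres or more.

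Each atom $K=A,B$ is described in a finite basis by a Hamiltonian $\hat H_K$, which may include external fields and the atom's own interaction with the fibre. Its charge density $\hat\varrho_K$ is a matrix-valued distribution of zero total charge, with compact support in vacuum. This covers the point dipoles and quadrupoles of [4], and also extended wavefunctions cut off before the surface. The interaction is

$$
\hat V=\frac1{\epsilon_0}\iint\hat\varrho_A(\mathbf r)\,g(\mathbf r,\mathbf r')\,\hat\varrho_B(\mathbf r')\,d^3r\,d^3r',\qquad -\nabla\cdot\epsilon\nabla g=\delta(\mathbf r-\mathbf r'),\tag{1}
$$

where $g$ vanishes at infinity. Its dipolar part is $-\hat{\mathbf d}_A\cdot\mathbf T\cdot\hat{\mathbf d}_B/\epsilon_0$, where $\mathbf T=-\nabla_A\otimes\nabla_B\,g$ is the tensor of [4]. The overall sign of the Hamiltonian is opposite in [4], which is immaterial at second order.

In Secs. 4, 5 and 6.1 we use the dipole approximation and states $|i\rangle,|j\rangle$ of definite parity and definite $M_J$ along an axis $\mathbf e_q$. Let $(\mathbf e_1,\mathbf e_2,\mathbf e_q)$ be an orthonormal basis, $\mathbf u_0=\mathbf e_q$ and $\mathbf u_\pm=(\mathbf e_1\pm i\mathbf e_2)/\sqrt2$. Every transition dipole has the form $d_k\mathbf u_{\mu(k)}$, where $\mu(k)$ is the decrease of $M_J$. In those sections $U_{AB}$ denotes the second-order shift

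$$
U_{AB}=\sum_{\mu,\nu}c_{\mu\nu}\,|\mathbf u_\mu\cdot\mathbf T\cdot\mathbf u_\nu|^2,\qquad
c_{\mu\nu}=\frac1{\epsilon_0^2}\sum_{\substack{\mu(k)=\mu\\ \mu(l)=\nu}}\frac{|d_k|^2|d_l|^2}{E_i+E_j-E_k-E_l}.\tag{2}
$$

A weak magnetic field is understood to lift the Zeeman degeneracy. The numbers quoted below are evaluations of closed formulas for $\epsilon=3.8$ and $a=200$ nm.

## 3. Long-range form of the interaction

### 3.1. Green's function for an arbitrary cross-section

#### Result

Define $\boldsymbol\psi=(\psi_1,\psi_2)$ and $v$ by the two-dimensional problems

$$
\begin{aligned}
\nabla\cdot\epsilon\nabla\psi_j&=0,&\psi_j&=x_j+O(1/\rho),\\
\nabla\cdot\epsilon\nabla v&=\epsilon,&v&=\frac{\rho^2}4+\frac{\Sigma}{2\pi}\ln\frac\rho a+O(1/\rho).
\end{aligned}\tag{3}
$$

The solutions are constructed below. They are unique, since the difference of two solutions has zero energy $\int\epsilon|\nabla\,\cdot\,|^2$. The matrix $M_{ij}=\partial_i\psi_j$ gives the local field produced by a uniform transverse field.

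In Secs. 3.1 and 3.2, $z$ is the axial separation, $\ell=\ln(2z/a)$, and a prime denotes evaluation at $\mathbf x'$. We call *separable* the sum of a term independent of $\mathbf x$ and a term independent of $\mathbf x'$.

**Theorem 1.** *For every $N\ge1$, uniformly for $\mathbf x,\mathbf x'$ in a compact set disjoint from $S$, as $z\to\infty$,*

$$
4\pi g=\frac1z+\sum_{n=1}^N\frac{Q_n}{z^{2n+1}}+O\!\left(\frac{\ell^{N+1}}{z^{2N+3}}\right).\tag{4}
$$

*Here $Q_n(\mathbf x,\mathbf x';\ell)$ is a polynomial in $\ell$ of degree at most $n$, and*

$$
Q_1=\boldsymbol\psi\cdot\boldsymbol\psi'-2v-2v'+\frac{2\Sigma}{\pi}\left(\ell-\frac32\right).\tag{5}
$$

*The coefficient of $\ell^2$ in $Q_2$ is separable. The expansion may be differentiated any number of times, and each $z$-derivative gains a factor $1/z$.*

For transverse indices $i,j$, differentiation gives

$$
\begin{aligned}
4\pi z^3\,T_{ij}&=-(M_AM_B^{\mathsf T})_{ij}+O(\ell/z^2),\\
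4\pi z^3\,T_{zz}&=2+(12Q_1-14\Sigma/\pi)/z^2+O(\ell^2/z^4),\\
4\pi z^3\,T_{iz}&=3\,\partial_iQ_1/z+O(\ell^2/z^3),\\
4\pi z^3\,T_{zj}&=-3\,\partial'_jQ_1/z+O(\ell^2/z^3).
\end{aligned}\tag{6}
$$

The leading term is the free-space tensor with one local-field matrix at each atom.

#### Derivation

*Step 1: integral equation.* Write $g=g_0+g_1$, where $g_0$ is the free Coulomb kernel and $g_1=\pi^{-1}\int_0^\infty\cos(kz)\,\tilde g_1(k)\,dk$. The transform of $g$ solves $(-\nabla\cdot\epsilon\nabla+k^2\epsilon)\tilde g=\delta$ in the plane. The free solution is $\Phi_k(\mathbf x)=K_0(k|\mathbf x|)/2\pi$.

Put $Bu=(\nabla u,ku)$. On $L^2(S;\mathbb C^3)$ we use the bilinear pairing $\langle F,F'\rangle=\int_SF\cdot F'$ and define

$$
f_{\mathbf x}=B\,\Phi_k(\cdot-\mathbf x)\big|_S,\qquad
\Gamma F=B\big[\Phi_k*(-\nabla\cdot F_\perp+kF_3)\big]\big|_S .
$$

The operator $\Gamma$ is symmetric for this pairing. Its Fourier symbol shows that it is bounded and analytic in $k$ for $|\arg k|\le\pi/4$, $k\neq0$. The field $E=B\tilde g|_S$ obeys $E=f_{\mathbf x'}-\Gamma\chi E$, so

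$$
\tilde g_1=-\langle f_{\mathbf x},Wf_{\mathbf x'}\rangle,\qquad W=\chi(1+\Gamma\chi)^{-1}.\tag{7}
$$

The inverse exists and is uniformly bounded in the sector. Indeed, $(1+\Gamma\chi)E=F$ is equivalent to $E=F-Bu|_S$, where $u\in H^1(\mathbb R^2)$ satisfies

$$
\int\epsilon\,Bu\cdot B\varphi=\int_S\chi F\cdot B\varphi\quad\text{for all }\varphi\in H^1 .
$$

With $\theta=\arg k$,

$$
\mathrm{Re}\Big[e^{-i\theta}\!\int\epsilon\,(|\nabla u|^2+k^2|u|^2)\Big]=\cos\theta\int\epsilon\,|Bu|^2 .
$$

The Lax–Milgram lemma therefore gives a unique $u$, with $\|Bu\|\le\sqrt2\,\|\chi\|_\infty\|F\|/\epsilon_{\min}$.

Since $\mathbf x$ is at a positive distance from $S$, $f_{\mathbf x}$ and its $\mathbf x$-derivatives decay exponentially as $|k|\to\infty$ in the sector. Hence $\tilde g_1$ is analytic and exponentially decaying there.

*Step 2: small $k$.* Let $\lambda=\ln(ka/2)+\gamma$, with $\gamma$ Euler's constant, and let $G(\mathbf x)=-\ln(|\mathbf x|/a)/2\pi$. The series of $K_0$ reads

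$$
\Phi_k=-\frac{\lambda}{2\pi}I_0(k|\mathbf x|)+\Psi_k ,
$$

where $\Psi_k$ is entire in $k^2$ and $\Psi_0=G$. We now treat $k$ and $\lambda$ as independent variables.

For a unit vector $\mathbf n$ of the plane, put $e_{\mathbf n}(\mathbf x)=e^{k\mathbf n\cdot\mathbf x}$ and $b_{\mathbf n}=Be_{\mathbf n}|_S=k(\mathbf n,1)e_{\mathbf n}$. An overline denotes the average over $\mathbf n$. Because $I_0(k|\mathbf x-\mathbf y|)=\overline{e_{\mathbf n}(\mathbf x)e_{-\mathbf n}(\mathbf y)}$,

$$
\partial_\lambda f_{\mathbf x}=-\frac1{2\pi}\overline{e_{\mathbf n}(\mathbf x)\,b_{-\mathbf n}},\qquad
\partial_\lambda\Gamma=-\frac1{2\pi}\overline{b_{\mathbf n}\otimes b_{-\mathbf n}}.\tag{8}
$$

As $b_{\mathbf n}=O(k)$, we have $f_{\mathbf x}=f^0+k\lambda f^1$ and $\Gamma=\Gamma^0+k^2\lambda\Gamma^1$, with all four coefficients entire in $k$.

At $k=0$, $\Gamma^0=\Gamma_\perp\oplus0$, where $\Gamma_\perp=\nabla\mathcal S$ and

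$$
\mathcal SF(\mathbf x)=\int_S\nabla G(\mathbf y-\mathbf x)\cdot F(\mathbf y)\,d^2y,\qquad\nabla^2\mathcal SF=\nabla\cdot F .
$$

The operator $1+\Gamma^0(0)\chi$ is invertible, being a norm limit of operators with uniformly bounded inverses. So $W$ is a convergent power series in $k$ and $k^2\lambda$.

Changing the sign of $k$ at fixed $\lambda$ only reverses third components, and leaves (7) unchanged. Counting powers in (7) then gives the convergent series

$$
\tilde g_1=\sum_{n\ge0}k^{2n}P_n(\lambda),\qquad\deg P_n\le n+1,\qquad P_0\text{ constant}.\tag{9}
$$

All estimates are uniform in $\mathbf x,\mathbf x'$ and hold for derivatives in these variables.

*Step 3: the logarithmic terms.* Let $u_{\mathbf n}(\mathbf x)=e_{\mathbf n}(\mathbf x)-\langle f_{\mathbf x},Wb_{\mathbf n}\rangle$. This is the total potential for the incident potential $e_{\mathbf n}$. Differentiate (7), using (8) and $\partial_\lambda W=-W(\partial_\lambda\Gamma)W$. The three terms complete a product:

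$$
\partial_\lambda\tilde g_1=-\frac1{2\pi}\Big[\overline{u_{\mathbf n}(\mathbf x)\,u_{-\mathbf n}(\mathbf x')}-I_0(k|\mathbf x-\mathbf x'|)\Big].\tag{10}
$$

Write $u_{\mathbf n}=1+\sum_{j\ge1}k^ju_{\mathbf n}^{(j)}$. The symmetry used in Step 2 gives $u^{(j)}_{-\mathbf n}=(-1)^ju^{(j)}_{\mathbf n}$.

At first order, $u^{(1)}_{\mathbf n}=\mathbf n\cdot\boldsymbol\psi$, where

$$
\psi_j=x_j-\mathcal S\chi(1+\Gamma_\perp\chi)^{-1}\mathbf e_j .
$$

This function solves the first problem in (3).

At second order we need only the average over $\mathbf n$. We have $\overline{b_{\mathbf n}}=(k^2\mathbf y/2,\,k)+O(k^3)$, and the block of $\Gamma$ mapping $F_3$ to $F_\perp$ is $k\nabla G*$ to leading order. Therefore

$$
(1+\Gamma\chi)^{-1}\overline{b_{\mathbf n}}=(k^2F,\,k)+O(k^3\lambda),\qquad F=(1+\Gamma_\perp\chi)^{-1}\big(\mathbf y/2-\nabla G*\chi\big).
$$

Pairing with $\chi f_{\mathbf x}$, where $f_{\mathbf x}=(\nabla G,\;kG-k\lambda/2\pi)+O(k^2\lambda)$, gives

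$$
\overline{u_{\mathbf n}^{(2)}}=v+\frac{\Sigma\lambda}{2\pi},\qquad v=\frac{\rho^2}4-G*\chi-\mathcal S\chi F .
$$

On $S$ one has $\nabla v=F$. Hence $\nabla^2v=1+\chi-\nabla\cdot\chi\nabla v$, which is the second problem in (3). Consequently

$$
\overline{u_{\mathbf n}u'_{-\mathbf n}}=1+k^2\Big[v+v'-\tfrac12\boldsymbol\psi\cdot\boldsymbol\psi'+\frac{\Sigma\lambda}\pi\Big]+O(k^4\lambda^2).\tag{11}
$$

The only $\lambda$-dependence of $u^{(2)}_{\mathbf n}$ is the constant $\Sigma\lambda/2\pi$, and $u_{\mathbf n}^{(3)}$ is at most linear in $\lambda$. So the $k^4\lambda^2$ term of (11) is separable.

*Step 4: return to real space.* Step 1 allows us to rotate the contour:

$$
g_1=\frac1\pi\,\mathrm{Re}\int_0^{\infty e^{i\pi/4}}e^{ikz}\,\tilde g_1(k)\,dk .
$$

This integral is exact for all $z>0$, and $|e^{ikz}|=e^{-|k|z/\sqrt2}$ on the contour. Applied to $k^{2n}e^{t\lambda}$, it yields

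$$
(-1)^{n+1}\,\frac{(2n+t)!\,\sin(\pi t/2)}{\pi z^{2n+1}}\;e^{t(\gamma-\ell)} .
$$

Differentiating at $t=0$ shows that $k^{2n}$ contributes nothing, and that $k^{2n}\lambda^p$ contributes $z^{-2n-1}$ times a polynomial of degree $p-1$ in $\ell$. With $H_m=\sum_{j=1}^m1/j$,

$$
k^{2n}\lambda\mapsto\frac{(-1)^{n+1}(2n)!}{2z^{2n+1}},\qquad
k^{2n}\lambda^2\mapsto\frac{(-1)^{n+1}(2n)!}{z^{2n+1}}\,(H_{2n}-\ell).\tag{12}
$$

Only $\lambda$-dependent terms survive, and (10) determines all of them.

Truncating (9) after $n=N$ leaves $O(|k|^{2N+2}|\lambda|^{N+2})$ near the origin, whose integral is $O(z^{-2N-3}\ell^{N+2})$. The rest of the contour contributes an exponentially small amount. Keeping one more term lowers the power of $\ell$ to $N+1$. A $z$-derivative multiplies the integrand by $ik$ and so gains $1/z$.

By (12), the $I_0$ term of (10) produces exactly minus the binomial expansion of $g_0$. The expansion of $g$ is therefore obtained by integrating $-\overline{u_{\mathbf n}u'_{-\mathbf n}}/2\pi$ over $\lambda$ and transforming term by term. Equation (11), with $H_2=3/2$, gives (4) and (5). ∎

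### 3.2. Circular fibre

Let $\epsilon>1$ be constant for $\rho<a$, and set

$$
\beta=\frac{\epsilon-1}{\epsilon+1},\qquad s=\frac{\beta a^2}{\rho^2}.
$$

Then $\Sigma=\pi a^2(\epsilon-1)$ and, outside the fibre,

$$
\boldsymbol\psi=(1-s)\,\mathbf x,\qquad v=\frac{\rho^2}4+\frac{(\epsilon-1)a^2}2\ln\frac\rho a,\qquad
M=(1+s)\,\mathbf e_\rho\otimes\mathbf e_\rho+(1-s)\,\mathbf e_\phi\otimes\mathbf e_\phi.\tag{13}
$$

We shall also need $Q_2$. Expanding $e_{\mathbf n}$ in angular harmonics gives $\overline{u_{\mathbf n}u'_{-\mathbf n}}=\sum_m(-1)^mU_mU'_me^{im\Delta\phi}$. The boundary conditions yield

$$
U_m=I_m(k\rho)-t_mK_m(k\rho),\qquad t_m=\frac{(\epsilon-1)I_m\dot I_m}{\epsilon\dot I_mK_m-I_m\dot K_m}\bigg|_{ka},
$$

where a dot denotes a derivative. The Bessel series give

$$
t_1\simeq\tfrac12\beta(ka)^2\Big[1+(ka)^2\big(\tfrac12-\tfrac\beta8-\tfrac{\beta\lambda}2\big)\Big],\qquad t_2\simeq\frac{\beta(ka)^4}{16}.
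$$

It follows that

$$
U_0\simeq1+k^2\Big(v+\frac{\Sigma\lambda}{2\pi}\Big),\qquad U_1\simeq\frac k2\Big[p_1+k^2\big(p_3-\tfrac12\beta a^2\lambda p_1\big)\Big],\qquad U_2\simeq\frac{k^2}8p_2,
$$

with

$$
p_1=\rho-\frac{\beta a^2}\rho,\qquad p_2=\rho^2-\frac{\beta a^4}{\rho^2},\qquad
p_3=\frac{\rho^3}8-\frac{\beta a^2\rho}2\Big(\ln\frac\rho a-\frac12\Big)-\frac{\beta(4-\beta)a^4}{8\rho}.
$$

Harmonics with $|m|\ge3$ enter the product at order $k^6$. Applying (12) with $H_4=25/12$, we find, up to separable terms,

$$
Q_2=24\,vv'+\tfrac34\,p_2p_2'\cos2\Delta\phi-12\Big[p_1p_3'+p_3p_1'+\beta a^2\big(\ell-\tfrac{25}{12}\big)p_1p_1'\Big]\cos\Delta\phi.\tag{14}
$$

For $\epsilon=1$, equations (5) and (14) reproduce the expansion of the Coulomb kernel. Together with (6), they give every component of $\mathbf T$ through order $z^{-5}$.

### 3.3. Dressed dipoles and pair potential

Define the transverse dressed dipole $\hat{\mathbf D}_K=\int\hat\varrho_K\,\boldsymbol\psi\,d^3r$. For a single valence electron with transverse displacement $\hat{\boldsymbol\xi}$,

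$$
\hat{\mathbf D}_K=-e\big[\boldsymbol\psi(\mathbf x_K+\hat{\boldsymbol\xi})-\boldsymbol\psi(\mathbf x_K)\big].
$$

**Theorem 2.** *To all multipole orders,*

$$
\hat V=\frac{\hat V_3}{\Delta z^3}+O(\Delta z^{-4}),\qquad
\hat V_3=\frac{\hat{\mathbf D}_A\cdot\hat{\mathbf D}_B-2\,\hat d_{A,z}\,\hat d_{B,z}}{4\pi\epsilon_0}.\tag{15}
$$

*A nondegenerate eigenstate $|ij\rangle$ of $\hat H_A+\hat H_B$ is shifted by $\langle ij|\hat V|ij\rangle-C_6/\Delta z^6+O(\Delta z^{-7})$. The first term equals $C_3/\Delta z^3+O(\Delta z^{-4})$, and*

$$
C_3=\langle ij|\hat V_3|ij\rangle,\qquad C_6=\sum_{kl\ne ij}\frac{|\langle kl|\hat V_3|ij\rangle|^2}{E_k+E_l-E_i-E_j}.\tag{16}
$$

*Proof.* Insert (4) in (1) with $z=\Delta z+\zeta_B-\zeta_A$, where $\zeta_K$ is the axial coordinate measured from atom $K$. Expand in $1/\Delta z$. By neutrality, any term that depends on the coordinates of only one atom integrates to zero. This removes all terms of order $\Delta z^{-1}$ and $\Delta z^{-2}$, and the logarithms at orders $\Delta z^{-3}$ and $\Delta z^{-4}$.

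At order $\Delta z^{-3}$ there remain $-2\zeta_A\zeta_B$, from $1/z$, and $\boldsymbol\psi\cdot\boldsymbol\psi'$, from $Q_1$. This proves (15). The shift then follows from perturbation theory for Hermitian matrices, whose remainder after second order is $O(\|\hat V\|^3)=O(\Delta z^{-9})$. ∎

#### Analysis and comments

In free space $\boldsymbol\psi$ is linear, and only dipoles appear in $\hat V_3$. Near a waveguide $\boldsymbol\psi$ is nonlinear, so higher multipoles contribute at the same power of $\Delta z$. Physically, an atomic multipole polarises the nearby dielectric, and the induced charge carries a dipole moment.

For the circular fibre, write $w=Re^{i\phi}$ for the nuclear position and $\hat\xi=\hat\xi_x+i\hat\xi_y$. Equation (13) gives

$$
\hat D_x+i\hat D_y=-e\Big[\hat\xi+\beta a^2\sum_{l\ge1}(-1)^{l-1}\frac{(\hat\xi^\dagger)^l}{(w^*)^{l+1}}\Big].\tag{17}
$$

The terms $l\ge2$ are smaller than the bare dipole by factors of order $s(r/R)^{l-1}$, where $r$ is the atomic size. We omit them until Sec. 6.2. Equation (16) includes them.

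## 4. Interaction of two atoms in the state $|nS_{1/2}\rangle$

We take $\mathbf e_q=\mathbf e_z$ and $M_J=1/2$ for both atoms. The squared angular factor of a transition to $n'P_J$ is $(2-\mu)/3$ for $J=3/2$ and $(1+\mu)/3$ for $J=1/2$. Therefore

$$
c_{\mu\nu}=c+(\mu+\nu)c'+\mu\nu c'',
$$

where $c'$ and $c''$ vanish when the fine structure of the P levels is neglected.

Since $\mathbf T$ is real, the $c'$ terms cancel in (2). For the transverse block $\mathbf T_\perp$ one has $|\mathbf u_+\cdot\mathbf T\cdot\mathbf u_-|^2-|\mathbf u_+\cdot\mathbf T\cdot\mathbf u_+|^2=\det\mathbf T_\perp$. At every distance, then,

$$
U_{AB}=c\,\|\mathbf T\|^2-2c''\det\mathbf T_\perp,
$$

with $\|\cdot\|$ the Frobenius norm. Setting $\kappa=c''/c$ and using (6), we obtain for any waveguide

$$
\lim_{\Delta z\to\infty}\frac{U_{AB}}{U^{(0)}_{AB}}=\frac{3\alpha_\infty-\kappa\det M_A\det M_B}{3-\kappa},\qquad
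\alpha_\infty=\frac{4+\|M_AM_B^{\mathsf T}\|^2}6.\tag{18}
$$

The principal quantum number enters only through $\kappa$. In the rest of this section we set $\kappa=0$ and write $\alpha=U_{AB}/U_{AB}^{(0)}$.

### 4.1. Dependence on $\Delta\phi$ and on the distances to the fibre

Let $s_K=\beta a^2/R_K^2$. Equation (13) gives $M_K\mathbf u_\pm=\mathbf u_\pm+s_Ke^{\pm2i\phi_K}\mathbf u_\mp$. Hence

$$
\begin{aligned}
|\mathbf u_+\cdot M_AM_B^{\mathsf T}\cdot\mathbf u_-|&=|1+s_As_Be^{2i\Delta\phi}|,\\
|\mathbf u_+\cdot M_AM_B^{\mathsf T}\cdot\mathbf u_+|&=|s_A+s_Be^{2i\Delta\phi}|.
\end{aligned}\tag{19}
$$

The squared norm in (18) is twice the sum of the squares of these two numbers, so

$$
\boxed{\;\alpha_\infty=1+\frac{s_A^2+s_B^2+s_A^2s_B^2+4s_As_B\cos2\Delta\phi}3\;}\tag{20}
$$

This answers question *ii*). Atoms on opposite sides of the fibre have the same limit as atoms on the same side. For $s_A=s_B=s$, the limit is $1+2s^2+s^4/3$ at $\Delta\phi=0,\pi$. At $\Delta\phi=\pi/2$ it is $1-s^2(2-s^2)/3$, so the fibre then *weakens* the interaction.

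The minimum of (20) over $\Delta\phi$ is $\frac23+\frac13[(1-s_As_B)^2+(s_A-s_B)^2]$. Since $s_K<\beta<1$,

$$
\frac23<\alpha_\infty<1+2\beta^2+\frac{\beta^4}3<\frac{10}3.\tag{21}
$$

The outer bounds are approached for atoms near the surface as $\epsilon\to\infty$. For silica, $\alpha_\infty<1.72$. In the long-range regime, a single silica fibre therefore enlarges the blockade radius, which scales as $\alpha_\infty^{1/6}$, by less than 10%.

### 4.2. Dependence on the lateral distance $\Delta z$

In the $\pi$–$\pi$ model of [4], the ratio of potentials is $(2\pi\Delta z^3T_{zz})^2$. By (5) and (6), with $\ell=\ln(2\Delta z/a)$,

$$
(2\pi\Delta z^3T_{zz})^2=1+24(\epsilon-1)\frac{a^2\ell}{\Delta z^2}+O(\Delta z^{-2}).\tag{22}
$$

Together with (20), this answers question *i*). The limit of the $\pi$–$\pi$ ratio is exactly 1 for every $R$. The $R$-dependent plateau suggested by the curves of [4] is a slowly decaying correction.

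For the full potential, (14) shows that the transverse block is multiplied by $1-12\beta a^2\ell/\Delta z^2$, up to nonlogarithmic corrections of relative order $\Delta z^{-2}$. Thus

$$
\alpha=\alpha_\infty+\mathcal A\,\frac{a^2\ell}{\Delta z^2}+O(\Delta z^{-2}),\qquad
\mathcal A=16(\epsilon-1)-4\beta(6\alpha_\infty-4).\tag{23}
$$

Using (21) and $\epsilon-1=2\beta/(1-\beta)$, we find

$$
\mathcal A\ge8\beta\Big[\frac4{1-\beta}-1-6\beta^2-\beta^4\Big]>0 .
$$

The limit is therefore always approached from above. In the lateral configuration ($\Delta\phi=0$, $R_A=R_B=R$), $\alpha\to1$ as $\Delta z\to0$ while $\alpha_\infty>1$. So $\alpha$ must overshoot its limit and reach a maximum at a finite distance.

#### Comparison with the numerical calculation

For $R=250$ nm in the lateral configuration, (6), (13) and (14) give

$$
\alpha\simeq1.285+(36.1\,\ell-35.9)\,(a/\Delta z)^2 .
$$

At $\Delta z=1.6\ \mu$m this is about 2.3, while [4] reports $\alpha\approx2$. The comparison is only indicative, because the correction is not small there. It does suggest that most of the reported enhancement is a finite-distance effect. At $10\ \mu$m the formula gives 1.34.

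### 4.3. Two parallel fibres

The upper bound (21) is specific to one circular fibre. Consider atoms midway between two identical fibres centred at $x=\pm b$, a trapping geometry proposed in [15].

We solve (3) by the classical method of bipolar coordinates, $x+iy=h\coth[(\tau+i\sigma)/2]$. The surfaces are $\tau=\pm\tau_0$, with $\cosh\tau_0=b/a$ and $h=a\sinh\tau_0$. For $\tau>0$,

$$
x+iy=h+2h\sum_{n\ge1}e^{-n(\tau+i\sigma)} .
$$

Matching the potential and its flux at the surfaces gives, with $\beta_n=\beta e^{-2n\tau_0}$, the exterior solutions

$$
\psi_1=x-4h\sum_{n\ge1}\frac{\beta_n\sinh n\tau\cos n\sigma}{1-\beta_n},\qquad
\psi_2=y+4h\sum_{n\ge1}\frac{\beta_n\cosh n\tau\sin n\sigma}{1+\beta_n}.
$$

At the midpoint $(\tau,\sigma)=(0,\pi)$ we have $\partial_\tau x=\partial_\sigma y=h/2$. Expanding in $\beta$ and summing over $n$, we obtain $M=\mathrm{diag}(m_+,m_-)$, with

$$
m_\pm=1+2\sum_{j\ge1}\frac{(\pm\beta)^j}{\cosh^2j\tau_0},\qquad\alpha_\infty=\frac{4+m_+^4+m_-^4}6.\tag{24}
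$$

For $b=250$ nm, $\alpha_\infty\approx3.0$, against 1.29 for one fibre at the same atom–surface distance. As $b/a\to1$, $m_\pm\to\epsilon^{\pm1}$, and $\alpha_\infty$ tends to $(4+\epsilon^4+\epsilon^{-4})/6\approx35$. Approaching this value requires thick fibres, since the gap must remain wider than the atoms.

## 5. Interaction of two atoms in the state $|nP_{3/2},M_J=\frac32\rangle$

We return to a single circular fibre, with $\mathbf e_q=\mathbf e_z$. Put $c_\times=c_{+-}+c_{-+}$ and $c_F=c_{++}+c_{--}$. The coefficient $c_F$ contains the quasi-resonant Förster channel $nP_{3/2}\,nP_{3/2}\to nS_{1/2}\,(n+1)S_{1/2}$. For rubidium, its defect $\Delta_F$ changes sign near $n=38$ [4].

Equations (2), (6) and (19) give, uniformly in $\Delta\phi$,

$$
\lim_{\Delta z\to\infty}16\pi^2\Delta z^6\,U_{AB}=4c_{00}+c_\times|1+s_As_Be^{2i\Delta\phi}|^2+c_F|s_A+s_Be^{2i\Delta\phi}|^2.\tag{25}
$$

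The free-space value is $c_0=4c_{00}+c_\times$, which does not contain $c_F$. The fibre thus keeps the Förster channel open at arbitrarily large $\Delta z$. Below we take $s_A=s_B=s$ and $c_0>0$, the repulsive case of [4].

### 5.1. Dependence on the lateral distance $\Delta z$

For $\Delta\phi=0$, the limit (25) is negative if and only if

$$
c_0+c_\times s^2(2+s^2)+4c_Fs^2<0.\tag{26}
$$

*Condition (26) guarantees a potential well.* Indeed, $g_1$ stays smooth as $\Delta z\to0$, so $U_{AB}\sim c_0/(16\pi^2\Delta z^6)\to+\infty$. Under (26), $U_{AB}$ tends to zero from below at infinity. It therefore has a negative minimum. This minimum describes the exact level when the couplings there are small compared with the energy defects.

A negative Förster defect alone does not make the tail attractive, because (26) fails for small $s$. Near resonance, where $-c_F\gg c_0,|c_\times|$, the condition becomes $R<R_c$, with

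$$
R_c\simeq a\sqrt{2\beta}\,\big(|c_F|/c_0\big)^{1/4}\propto|\Delta_F|^{-1/4}.
$$

### 5.2. Dependence on the angle $\Delta\phi$

The right-hand side of (25) equals

$$
4c_{00}+c_\times(1-s^2)^2+4s^2(c_\times+c_F)\cos^2\Delta\phi .
$$

At $\Delta\phi=\pi/2$ the Förster channel drops out of the limit, because the contributions of the two atoms cancel in (19). At $\Delta\phi=\pi$ it recovers its full strength. This revival is not seen at the distance $\Delta z=1\ \mu$m studied in [4].

Suppose that (26) holds and that $4c_{00}+c_\times(1-s^2)^2>0$. Then $C_6$ vanishes at the angle $\Delta\phi_0$ given by

$$
\cos^2\Delta\phi_0=-\frac{4c_{00}+c_\times(1-s^2)^2}{4s^2(c_\times+c_F)}.\tag{27}
$$

For every sufficiently large $\Delta z$, $U_{AB}$ changes sign between $\Delta\phi=0$ and $\pi/2$. It therefore has an exact zero, which tends to $\Delta\phi_0$. These zeros are non-blockading configurations of the kind called for in the conclusion of [4].

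## 6. Rotation of the quantisation axis

We now let $\mathbf e_q$ have spherical angles $(\Theta,\Phi)$.

### 6.1. Anisotropy of the $\sigma^+$–$\sigma^+$ coupling

Stourm *et al.* analysed this coupling on the two cuts $\Phi=0$ and $\Theta=\pi/2$ of the lateral configuration. The decomposition used for biaxial crystals [16] gives it for all directions, geometries and distances.

Let $t_1\le t_2\le t_3$ be the eigenvalues of the symmetric part $\mathbf T^s$ of $\mathbf T$, with orthonormal eigenvectors $\mathbf f_j$. If $t_1=t_3$, the coupling vanishes identically. Otherwise define two "optic axes"

$$
\mathbf n_\pm=\cos\theta_0\,\mathbf f_3\pm\sin\theta_0\,\mathbf f_1,\qquad\sin^2\theta_0=\frac{t_2-t_1}{t_3-t_1}.
$$

Direct substitution shows that

$$
\mathbf T^s=t_2\mathbf I+\tfrac12(t_3-t_1)(\mathbf n_+\otimes\mathbf n_-+\mathbf n_-\otimes\mathbf n_+).
$$

Let $\theta_\pm$ be the angle between $\mathbf e_q$ and $\mathbf n_\pm$. Since $\mathbf u_+\cdot\mathbf u_+=0$ and $|\mathbf u_+\cdot\mathbf n_\pm|=\sin\theta_\pm/\sqrt2$,

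$$
|\mathbf u_+\cdot\mathbf T\cdot\mathbf u_+|=\tfrac12(t_3-t_1)\sin\theta_+\sin\theta_-.\tag{28}
$$

The Förster channel can thus always be switched off by choosing $\mathbf e_q$ along an optic axis. In free space both axes coincide with the interatomic axis. The fibre splits this zero in two but cannot remove it.

In the lateral configuration $\mathbf T^s$ is diagonal by symmetry. The coefficients of [4] can be written

$$
\eta_1=\frac{T_{yy}-T_{xx}}{T_{zz}-T_{xx}},\qquad\eta_2=\frac{T_{yy}-T_{xx}}{2T_{zz}-T_{xx}-T_{yy}}.
$$

By (6) and (13), $4\pi\Delta z^3\,\mathbf T\to\mathrm{diag}\big(-(1+s)^2,-(1-s)^2,2\big)$. This answers question *iii*):

$$
\eta_1\to\frac{4s}{3+2s+s^2},\qquad\eta_2\to\frac{2s}{3+s^2}.\tag{29}
$$

At large distance $\sin^2\theta_0=\eta_1$. For $R=250$ nm the limits are 0.38 and 0.24, and $\theta_0\to38^\circ$.

The coupling is stronger at $\Theta=0$ than at $(\Theta,\Phi)=(\pi/2,0)$ when $\eta_1>1/2$. This was found in [4] for $R=250$ nm and $\Delta z=1\ \mu$m. By (29), it persists at long range only if $s>3-\sqrt6$, which for silica means $R<1.03\,a$.

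### 6.2. A $\Delta z^{-3}$ tail for P states

In the state $|nP_{3/2},M_J=\frac32\rangle$,

$$
\langle\hat{\mathbf r}\otimes\hat{\mathbf r}\rangle=\tfrac15\langle r^2\rangle(2\mathbf I-\mathbf e_q\otimes\mathbf e_q),\qquad
\langle(\hat\xi^\dagger)^2\rangle=-\tfrac15\langle r^2\rangle\sin^2\Theta\,e^{-2i\Phi}.
$$

All other terms of (17) have zero expectation value by the angular selection rules, and so does $\hat d_z$. Hence

$$
\langle\hat D_x+i\hat D_y\rangle=-\frac{e\beta a^2\langle r^2\rangle}{5R^3}\sin^2\Theta\;e^{i(3\phi-2\Phi)},
$$

and Theorem 2 gives

$$
C_3=\frac{e^2}{4\pi\epsilon_0}\,\frac{\beta^2a^4\langle r^2\rangle^2}{25R_A^3R_B^3}\,\sin^4\Theta\,\cos3\Delta\phi.\tag{30}
$$

Whenever (30) is nonzero, the leading interaction of two identical P atoms decays as $\Delta z^{-3}$. The corresponding first-order term in free space decays as $\Delta z^{-5}$. The tail is already contained in the quadrupolar Hamiltonian of [4], but it vanishes for $\Theta=0$, the orientation for which the distance dependence was computed there.

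The coefficient is small. For $n=30$, $\langle r^2\rangle\approx3.9\times10^3\ \mathrm{nm}^2$. With $R=350$ nm, $\Theta=\pi/2$ and $\Delta\phi=0$, it corresponds to about $60\ \mathrm{kHz}\,\mu\mathrm m^3$. Permanent dipoles induced by the surface also contribute to $C_3$ through (16), and are not included in this estimate.

## 7. Conclusion

We have reduced the long-range interaction of two atoms near any straight dielectric waveguide of bounded cross-section to one two-dimensional electrostatic problem. The result holds to all multipole orders and comes with a complete expansion of the Green's function. For the circular nanofibre, equations (20), (22) and (29) answer the three questions left open in [4]. The same theory gives a criterion for the P-state well, non-blockading angles, a larger enhancement between two fibres, and a $\Delta z^{-3}$ tail.

Three restrictions apply. Retardation is neglected. The expansion is asymptotic, so submicrometre separations still require numerical evaluation. Finally, the explicit examples use states of definite $M_J$, as in [4], and ignore the surface-induced shifts and mixing [3, 7], which can be important near a Förster resonance. Theorem 2 remains valid with these effects included, so a quantitative long-range prediction requires only the single-atom eigenstates and the function $\boldsymbol\psi$.
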